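\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\bS{\mathbb{S}}
\def\bD{\mathbb{D}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\x{\times}
\def\but{\setminus}
\def\phi{\varphi}
\renewcommand{\:}{\colon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sh}{Sh}
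\DeclareMathOperator{\Cosh}{Cosh}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Milnor's axioms for Polish spaces and $\sigma$-compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far beyond locally compact spaces ordinary (co)homology is characterized by Milnor's axioms,
that is, by the Eilenberg--Steenrod axioms along with map excision, additivity and the cluster axiom.

These axioms characterize Steenrod--Sitnikov homology on Polish spaces and \v Cech cohomology on $\sigma$-compact
spaces, with no restriction on dimension. On finite-dimensional separable metrizable spaces they characterize
both theories.
They fail to characterize homology on $\sigma$-compact spaces and cohomology on Polish spaces.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Milnor theory} on a class $\cC$ of metrizable spaces is a $\Z$-graded homology or cohomology theory $h$
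in the sense of Eilenberg and Steenrod, defined on closed pairs of spaces of $\cC$, which satisfies the following
axioms whenever the spaces involved lie in $\cC$.
\begin{itemize}
\item {\it Map excision.} A closed map $(Y,B)\to(X,A)$ that restricts to a homeomorphism $Y\but B\to X\but A$
induces an isomorphism.
\item {\it Additivity.} For a countable disjoint union $X=\bigsqcup X_i$ the inclusions induce an isomorphism
$\bigoplus h_n(X_i)\to h_n(X)$, respectively $h^n(X)\to\prod h^n(X_i)$.
\item {\it Cluster axiom.} For the null-sequence%
\footnote{This is the space $W=\{\infty\}\cup\bigsqcup_{i\in\N}X_i$ in which the $X_i$ are clopen and the sets
$W_m=\{\infty\}\cup\bigsqcup_{i\ge m}X_i$ form a base at $\infty$. The $X_i$ need not be compact.
Given map excision, this form of the axiom is equivalent to the one for clusters of pointed spaces
\cite[\S2.3]{M-II}.}
$W$ of spaces $X_i$ the retractions $(W,\infty)\to(X_i\sqcup\infty,\infty)$ induce an isomorphism
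$h_n(W,\infty)\to\prod h_n(X_i)$, respectively $\bigoplus h^n(X_i)\to h^n(W,\infty)$.
\end{itemize}
The theory is {\it ordinary}, with coefficients $G$, if $h(pt)$ is the group $G$ placed in dimension $0$.
The axioms are due to Milnor \cite{Mi1}, \cite{Mi2}, and we take them in the form given in \cite[\S2]{M-II}.
Steenrod--Sitnikov homology $H_*(-;G)$ and \v Cech cohomology $H^*(-;G)$ are ordinary Milnor theories on
all metrizable spaces.

Milnor proved that there are no others on compacta or on countable polyhedra.
Petkova \cite{Pe}, refining work of Sklyarenko, extended this to locally compact separable metrizable spaces.
The characterizations known on larger classes use further axioms, such as compact supports for homology
\cite{Pe}, or a local condition together with vanishing in negative dimensions for cohomology \cite{Bac};
see the survey in \cite[\S2.4]{M-II}.

\begin{maintheorem}\label{mainA}
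Let $h$ be an ordinary Milnor theory with coefficients $G$.

(a) If $h$ is a homology theory on Polish spaces, then $h\simeq H_*(-;G)$.

(b) If $h$ is a cohomology theory on $\sigma$-compact metrizable spaces, then $h\simeq H^*(-;G)$.

(c) If $h$ is a homology or cohomology theory on finite-dimensional separable metrizable spaces, or on
finite-dimensional Polish spaces, then $h\simeq H_*(-;G)$, respectively $h\simeq H^*(-;G)$.
\end{maintheorem}

The closest earlier statement is the Uniqueness Theorem of Melikhov's preprint \cite{M-II}.
It asserts the uniqueness of both homology and cohomology on Polish spaces once additivity and the cluster axiom
are replaced by a new axiom, controlled additivity, which contains them as special cases.
In \cite{M-III} Melikhov resolves finite-dimensional Polish spaces by $\nabla$-spaces, for use in a revision
of \cite{M-II}, and observes that the Taylor compactum has no such resolution.
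Theorem \ref{mainA} needs no new axiom, parts (a) and (b) hold in infinite dimensions, and the proof does not
use that Uniqueness Theorem.
The main steps apply to extraordinary theories too: every Milnor homology theory on Polish spaces has compact
supports (Theorem \ref{supports}), and every Milnor cohomology theory on $\sigma$-compact spaces is taut
(Theorem \ref{taut}).

The two classes in (a) and (b) cannot be interchanged.

\begin{maintheorem}\label{mainB}
Let $G$ be a nonzero abelian group.

(a) There is an ordinary Milnor homology theory $h_*$ on all metrizable spaces, with coefficients $G$,
such that for some $\sigma$-compact space $\Sigma$ the group $h_1(\Sigma)$ contains a class that does not come
from any compact subset of $\Sigma$.

(b) There is an ordinary Milnor cohomology theory $h^*$ on all metrizable spaces, with coefficients $G$,
such that for some Polish space $X$ the group $h^n(X)$ is nonzero for infinitely many negative $n$.
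\end{maintheorem}

Polish spaces are the absolute $G_\delta$ sets, $\sigma$-compact spaces are the absolute $F_\sigma$ sets,
and every higher Borel class contains both.
So Theorems \ref{mainA} and \ref{mainB} locate the exact place in the Borel hierarchy where uniqueness ends,
and this place is different for homology and for cohomology.

We also show that Milnor's axioms for cohomology imply controlled additivity (Proposition \ref{controlled}).
Hence by Theorem \ref{mainB}(b) {\it the cohomological half of the Uniqueness Theorem of \cite{M-II} is false
as stated}. By Theorem \ref{mainA}(a) its homological half is true, even without the new axiom.
Both exotic theories are fine shape invariant, since this is equivalent to map excision \cite{M-I}.

The proof of Theorem \ref{mainB} revolves around a $G_\delta$ set $P\subset S^1\x I^\infty$, where $I^\infty$
is the Hilbert cube.
All compact subsets of $P$ are zero-dimensional, yet every neighborhood of $P$ contains a fiber
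$\{t\}\x I^\infty$.
No compact subset of the complement $\Sigma$ of $P$ goes around the circle, but homology with coefficients
in the constant cosheaf still sees the fundamental class of the circle in $\Sigma$.
Dually, Taylor's cell-like map induces an isomorphism in $K$-theory over every compact subset of $P$,
but not over $P$, and we build a cohomology theory out of this discrepancy.

Several ingredients are borrowed.
The set $P$ comes from a classical diagonal construction of totally disconnected spaces of large dimension
(see \cite{RSW} and \cite[\S3.9]{vM2}).
Taylor's map was combined with a set having few compact subsets by van Mill \cite{vM1}, in his example on
the compact extension property.
Spanier \cite{Sp} showed that the comparison theorem for cohomology theories on one fixed space fails in
infinite dimensions if negative degrees are allowed.
The cosheaf used in \S\ref{exotic-homology} is modeled on Lurie's example \cite[6.5.4.8]{HTT}.

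Theorem \ref{mainA} is proved in \S\ref{vanishing} and \S\ref{uniqueness} by elementary means.
Sheaves of spectra enter only in \S\ref{exotic}.

\section{Two vanishing lemmas}\label{vanishing}

In this section and the next, all spaces are separable metrizable and all pairs are closed.
We fix a Milnor theory $h$, not necessarily ordinary, on one of the following classes: all such spaces,
Polish spaces, $\sigma$-compact spaces, or the finite-dimensional members of one of these three.
Along with a space $X$, each class contains the open and the closed subsets of $X$, the product $X\x[0,\infty)$,
the quotients of $X$ by compact subsets, and disjoint unions and null-sequences of closed subsets of $X$.

Map excision gives $h(A\cup B,A)\simeq h(B,A\cap B)$ for closed $A$ and $B$, and hence the Mayer--Vietoris
sequence of a closed cover of a pair.
By the five lemma, additivity and the cluster axiom hold for pairs as well.

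\subsection{Growing subsets}

\begin{lemma}\label{growing}
Let $B_0\subset B_1\subset\dots$ be closed subsets of a space $N$ whose interiors cover $N$.
Then $\colim h_n(N,B_i)=0$, respectively $\lim h^n(N,B_i)=0$.
\end{lemma}

\begin{proof}
This is Milnor's telescope argument \cite{Mi2}.
Let $Y=N\x[0,\infty)$ and $R=\bigcup B_i\x[i,\infty)$.
If $(\psi_i)$ is a partition of unity subordinate to $(\Int B_i)$, then the graph of $\sum i\psi_i$ lies in $R$,
and both $Y$ and $R$ deformation retract onto it. Hence $h(Y,R)=0$.

Let $Y_i=N\x[i,i+1]$.
The pair $(Y_i,Y_i\cap R)$ deformation retracts onto its right end, which is a copy of $(N,B_{i+1})$.
Its left end is a copy of $(N,B_i)$.
Consider the Mayer--Vietoris sequence of the cover of $(Y,R)$ by $\bigcup Y_{2i}$ and $\bigcup Y_{2i+1}$.
By additivity it shows that the endomorphism ``identity minus bonding map'' of $\bigoplus_{i\ge1}h_n(N,B_i)$,
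respectively of $\prod_{i\ge1}h^n(N,B_i)$, is bijective.
Its cokernel in the first case is the direct limit, and its kernel in the second case is the inverse limit.
\end{proof}

\subsection{Shrinking subsets}

\begin{lemma}\label{shrinking}
Let $(M,D)$ be a pair and $K$ a compact subset of $D$.
Let $F_0\supset F_1\supset\dots$ be closed subsets of $M$ containing $K$ such that every neighborhood of $K$
contains some $F_i$.
Then $\lim h_n(F_i,F_i\cap D)=0$, respectively $\colim h^n(F_i,F_i\cap D)=0$.
\end{lemma}

\begin{proof}
If $K=\emptyset$, then almost all $F_i$ are empty.
Otherwise map excision allows us to replace $M$ by $M/K$, so we may assume that $K$ is a point.
Write $\mathbf F_i=(F_i,F_i\cap D)$, and let $\mathbf W_j$ be the pair formed by the null-sequences of
the $F_i$ and of the $F_i\cap D$, where $i\ge j$.
Since the $F_i$ converge to $K$, the inclusions $F_i\subset F_j$ together with $\infty\mapsto K$ define
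a continuous map $q\:\mathbf W_j\to\mathbf F_j$.

Let $c\in h^n(\mathbf F_j)$.
The components of $q^*c\in\bigoplus_{i\ge j}h^n(\mathbf F_i)$ are the restrictions of $c$, and almost all of
them vanish. This proves the second assertion.

Let $(c_i)\in\lim h_n(\mathbf F_i)$.
By the cluster axiom there are classes $a\in h_n(\mathbf W_j)$ and $a'\in h_n(\mathbf W_{j+1})$ with components
$(c_i)_{i\ge j}$ and $(c_i)_{i\ge j+1}$.
Let $e\:\mathbf W_{j+1}\to\mathbf W_j$ be the inclusion, and let $s\:\mathbf W_{j+1}\to\mathbf W_j$ be
the shift, given by the inclusions $F_{i+1}\subset F_i$.
Comparing components, we find that $a=c_j+e_*a'$ and $a=s_*a'$.
But $qe=qs$. Hence $c_j+q_*e_*a'=q_*a=q_*e_*a'$, and so $c_j=0$.
\end{proof}

\section{Uniqueness}\label{uniqueness}

\subsection{The comparison map}\label{comparison}

Suppose that $h$ is ordinary, with coefficients $G$.
We will use two classical theorems of Milnor \cite{Mi1}, \cite{Mi2} (see also \cite{Pe}).
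On pairs of compacta, $h_*$ is isomorphic to Steenrod homology.
On pairs of countable locally finite polyhedra, $h^*$ is isomorphic to simplicial cohomology.
For finite-dimensional compacta and polyhedra the proofs involve only finite-dimensional spaces, so
the theorems apply to each of our classes.

By definition $H_n(X,A;G)=\colim H_n(K,K\cap A;G)$ over compact $K\subset X$.
Also $H^n(X,A;G)$ is the direct limit of the cohomology groups of the nerves of countable star-finite open
covers, which can be taken to be of finite order if $\dim X<\infty$.
The inclusions of the compact subsets, respectively the canonical maps into the nerves, therefore yield
a morphism of theories
\[\phi\:H_*(-;G)\to h_*,\qquad\text{respectively}\qquad\phi\:H^*(-;G)\to h^*,\]
which is an isomorphism on compacta, respectively on countable locally finite polyhedra.
By the five lemma, if $\phi$ is an isomorphism for $X$ and for $A$, then it is one for $(X,A)$.

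\subsection{Homology of Polish spaces}

\begin{theorem}\label{supports}
Let $h_*$ be a Milnor homology theory on Polish spaces.
Then for every pair $(X,A)$ the map $\colim h_n(K,K\cap A)\to h_n(X,A)$, where $K$ runs over the compact
subsets of $X$, is an isomorphism.
\end{theorem}

\begin{proof}
It suffices to prove that
\[\text{for every closed $A\subset X$, every $c\in h_n(X,A)$ dies in some $h_n(X,A\cup K)$.}\tag{$*$}\]
Indeed, $(*)$ applied to the sets $A\cup K$ gives $\colim h_*(X,A\cup K)=0$.
The theorem then follows from the exact sequences of the triples $(X,A\cup K,A)$.

Fix a complete metric on $X$.
Starting from $F_0=X$ and $c_0=c$, we construct closed sets $F_0\supset F_1\supset\dots$ and classes
$c_i\in h_n(F_i,F_i\cap A)$ such that $c_{i+1}\mapsto c_i$ and $F_{i+1}$ is a finite union of sets of diameter
$\le2^{-i}$.
Given $F_i$ and $c_i$, cover $F_i$ by relatively open sets $U_0,U_1,\dots$ of diameter $\le2^{-i}$, and
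let $E_m=\Cl(U_0\cup\dots\cup U_m)$ and $B_m=E_m\cup(F_i\cap A)$.
By Lemma \ref{growing}, $c_i$ dies in $h_n(F_i,B_m)$ for some $m$.
So it comes from $h_n(B_m,F_i\cap A)\simeq h_n(E_m,E_m\cap A)$, and we let $F_{i+1}=E_m$.

Every sequence of points $x_i\in F_i$ has a Cauchy subsequence, whose limit lies in $K=\bigcap F_i$.
Hence $K$ is compact, and every neighborhood of $K$ contains some $F_i$.
Let $D=A\cup K$.
The images of the $c_i$ in the groups $h_n(F_i,F_i\cap D)$ form a thread, so they vanish by
Lemma \ref{shrinking}.
For $i=0$ this is $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(a)]
The map $\phi$ is an isomorphism on compacta, and both theories have compact supports.
\end{proof}

\subsection{Cohomology of $\sigma$-compact spaces}

\begin{theorem}\label{taut}
Let $h^*$ be a Milnor cohomology theory on $\sigma$-compact spaces.
Then for every pair $(M,X)$ the map $\colim h^n(U)\to h^n(X)$, where $U$ runs over the open neighborhoods of $X$
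in $M$, is an isomorphism.
\end{theorem}

\begin{proof}
It suffices to prove that every $c\in h^n(M,X)$ restricts to zero on some $(U,X)$.
Indeed, applying this to each neighborhood of $X$ in place of $M$, we get $\colim h^*(U,X)=0$.

Let $X=\bigcup K_i$, where the $K_i$ are compact.
Starting from $D_0=X$ and $c_0=c$, we construct closed sets $D_0\subset D_1\subset\dots$ in $M$ and classes
$c_i\in h^n(M,D_i)$ such that $c_{i+1}\mapsto c_i$ and $K_i\subset\Int D_{i+1}$.
Given $D_i$ and $c_i$, Lemma \ref{shrinking} yields a closed neighborhood $F$ of $K_i$ in $M$ such that
$c_i$ vanishes on $(F,F\cap D_i)$.
Let $D_{i+1}=D_i\cup F$.
Then $c_i$ vanishes on $(D_{i+1},D_i)$, and so it comes from $h^n(M,D_{i+1})$.

The set $U=\bigcup\Int D_i$ is an open neighborhood of $X$.
The restrictions of the $c_i$ to the pairs $(U,U\cap D_i)$ form a thread, so they vanish by
Lemma \ref{growing}.
For $i=0$ this says that $c$ vanishes on $(U,X)$.
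\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(b)]
Embed the given $X$ in $I^\infty$, and identify it with the closed subset $X\x\{0\}$ of the $\sigma$-compact
space $M=X\x\{0\}\cup I^\infty\x(0,\infty)$.
If $U$ is an open neighborhood of $X$ in $M$, then the inclusion $U\but X\subset U$ is a homotopy equivalence:
move each $y\in U$ upwards by $\frac12\min\big(1,d(y,M\but U)\big)$.
Now $U\but X$ is a separable ANR, so it has the homotopy type of a countable locally finite polyhedron.
Thus $\phi$ is an isomorphism for every $U$.
By Theorem \ref{taut}, applied to both theories, it is an isomorphism for $X$.
\end{proof}

\subsection{Finite-dimensional spaces}

\begin{lemma}\label{zero}
If $h$ is ordinary and $\dim Z=0$, then $\phi$ is an isomorphism for $Z$.
\end{lemma}

\begin{proof}[Proof for homology]
It suffices to verify $(*)$ for $Z$.
Let $c\in h_n(Z,A)$.
For a clopen $V\subset Z$ let $c_V$ be the component of $c$ in the direct summand $h_n(V,V\cap A)$.
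Let $K$ be the set of all $z\in Z$ such that $c_V\ne0$ for every clopen $V\ni z$.
Clearly $K$ is closed.

Every open cover of $Z$ is refined by a countable clopen partition.
By additivity only finitely many members $V$ of the partition have $c_V\ne0$, and these cover $K$.
Hence $K$ is compact.
A clopen set $V$ that misses $K$ can be partitioned into clopen sets with zero components, so
$c_V=0$ by additivity.
Consequently, if $Z=F_0\supset F_1\supset\dots$ is a base of clopen neighborhoods of $K$, the classes $c_{F_i}$
form a thread.
By Lemma \ref{shrinking}, $c$ dies in $h_n(Z,A\cup K)$.
\end{proof}

\begin{proof}[Proof for cohomology]
Let $c\in h^n(Z)$.
By Lemma \ref{shrinking}, applied with $K=D=\{z\}$, each $z\in Z$ has a clopen neighborhood on which $c$ is
pulled back from a point.
We may partition $Z$ into clopen sets with this property.
By additivity, restriction to points therefore identifies $h^n(Z)$ with the group of locally constant
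functions $Z\to h^n(pt)$.
The same is true of $H^n(Z;G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}(c)]
Embed the given $X$ in a cube $I^d$, and let $M=X\x\{0\}\cup I^d\x(0,1]$.
Since $M$ is contractible, it suffices to show that $\phi$ is an isomorphism for $(M,X)$.
Choose a locally finite triangulation of $I^d\x(0,1]$ in which only finitely many simplexes have diameter
$>\varepsilon$, for each $\varepsilon>0$.
Let $M_k$ be the union of $X$ and the $k$-skeleton, so that $M_{-1}=X$ and $M_{d+1}=M$.
By the five lemma it suffices to treat each pair $(M_k,M_{k-1})$.

Let $\sigma_1,\sigma_2,\dots$ be the $k$-simplexes, and let $\rho\:C\to I^d$ be a continuous surjection of
the Cantor set.
Choose $c_m\in C$ so that $\rho(c_m)$ is the projection to $I^d$ of a point of $\sigma_m$.
Then $\bar Z=C\x\{0\}\cup\{(c_m,\frac1m)\mid m\ge1\}$ is a zero-dimensional compactum.
Define $\chi\:\bar Z\x\Delta^k\to I^d\x[0,1]$ by sending each simplex $(c,0)\x\Delta^k$ to the point
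$(\rho(c),0)$ and each simplex $(c_m,\frac1m)\x\Delta^k$ homeomorphically onto $\sigma_m$.
The $\sigma_m$ shrink and approach $I^d\x\{0\}$, so $\chi$ is continuous.

Let $Z_0=\rho^{-1}(X)\x\{0\}$, and let $Z$ be the union of $Z_0$ and the points $(c_m,\frac1m)$.
Then $\chi^{-1}(M_k)=Z\x\Delta^k$.
Hence $\chi$ restricts to a closed map
\[(Z,Z_0)\x(\Delta^k,\partial\Delta^k)\to(M_k,M_{k-1}),\]
which is a homeomorphism between the complements of the subspaces.
By map excision and the suspension isomorphism we are reduced to the pair $(Z,Z_0)$, and
Lemma \ref{zero} applies.
If $X$ is Polish, then so are all the spaces used.
\end{proof}

The use of zero-dimensional families of simplexes here is in the spirit of the $\nabla$-resolution of \cite{M-III}.

\subsection{Controlled additivity}

Let $(M,X)$ be a pair such that $M\but X$ is a topological disjoint union of nonempty sets $C_i$, $i\in\N$.
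Assume that they are {\it scattered towards} $X$: whenever points $z_m\in C_{i_m}$ converge to an $x\in X$,
so do any other points $z'_m\in C_{i_m}$.
For $F\subset\N$ write $C_F=\bigcup_{i\in F}C_i$.
For cohomology, the controlled additivity axiom \cite[\S3.1]{M-II} consists of additivity and
the following assertion.

\begin{proposition}\label{controlled}
For every Milnor cohomology theory the retractions $(M,X)\to(C_F\sqcup pt,pt)$, where $F$ runs over the sets
such that $C_F$ is closed in $M$, induce an isomorphism $\colim h^n(C_F)\to h^n(M,X)$.
\end{proposition}

\begin{proof}
The map is injective, as one sees by restricting to the $C_i$.
Let $c\in h^n(M,X)$.
By Lemma \ref{shrinking} each $x\in X$ has a closed neighborhood $N_x$ in $M$ such that $c$ vanishes on
$(N_x,N_x\cap X)$.
By scatteredness there is a smaller neighborhood $N'_x$ such that every $C_i$ meeting $N'_x$ lies in $N_x$.
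Choose a locally finite sequence of closed sets $B_j\subset M$, each contained in some $N'_x$, whose
interiors cover $X$.
Pick points $y_i\in C_i$ and let
\[S_j=\{i\mid y_i\in B_j\but(B_0\cup\dots\cup B_{j-1})\},\qquad M_j=(B_j\cap X)\cup C_{S_j}.\]
Each $M_j$ lies in some $N_x$.
If points of the sets $C_i$ converge to a point of $X$, then so do the corresponding points $y_i$.
It follows that the $M_j$ are closed, that they form a locally finite family, and that their union $V$ is open.
Thus $V$ is clopen and $M\but V$ is of the form $C_F$.

Map excision applies to $\bigsqcup(M_j,M_j\cap X)\to(V,X)$.
So by additivity $c$ vanishes on $(V,X)$, and hence comes from $h^n(M,V)\simeq h^n(C_F)$.
\end{proof}

\section{A totally disconnected set}\label{set}

\subsection{The sets $P$ and $\Sigma$}

Let $L=S^1\x I^\infty$ and let $\pi\:L\to S^1$ be the projection.
We regard the Cantor set $C\subset[0,1]$ as lying in an arc of $S^1$.

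\begin{lemma}\label{P}
There is a $G_\delta$ set $P\subset L$ such that

(a) $\pi$ maps $P$ injectively into $C$;

(b) $P$ meets every closed set $J\subset L$ with $\pi(J)=S^1$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a continuous surjection of $C$ onto the compactum of nonempty closed subsets of $L$, and
let $\rho\:C\to I^\infty$ be a continuous surjection.
The set $Z=\{(t,q)\in C\x I^\infty\mid(t,q)\in\lambda(t)\}$ is compact.
For $t\in\pi(Z)$ let $m(t)$ be the least $c\in C$ such that $(t,\rho(c))\in Z$.
Let $P$ be the graph of $s=\rho m$.
Then (a) is clear.
If $J$ is as in (b), then $J=\lambda(t)$ for some $t$.
Since $J$ meets $\pi^{-1}(t)$, we have $t\in\pi(Z)$, and so $(t,s(t))\in J$.

The sets $\{t\mid m(t)\le a\}$ are closed.
Hence the preimages of open sets under $m$, and so also under $s$, are $F_\sigma$ sets.
The complement of $P$ in $\pi(Z)\x I^\infty$ is the union of the sets $s^{-1}(O)\x O'$, where $O$ and $O'$ are
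disjoint members of a countable base of $I^\infty$.
So $P$ is a $G_\delta$ set.
\end{proof}

Thus $P$ is Polish and $\Sigma=L\but P$ is $\sigma$-compact.
By (a), all compact subsets of $P$ are zero-dimensional, and $\Sigma$ is dense in every fiber of $\pi$.
By (b), every open neighborhood of $P$ contains a fiber of $\pi$, and every compact subset of $\Sigma$ misses
a fiber of $\pi$.

The next lemma is a special case of a well-known property of finite-dimensional subsets of the Hilbert cube
(see \cite{Kr}). Homology in it is singular.

\begin{lemma}\label{negligible}
If $U\subset L$ is open and $A\subset P\cap U$ is closed in $U$, then $H_*(U,U\but A;G)=0$.
\end{lemma}

\begin{proof}
The set $A$ is locally compact, and hence zero-dimensional.
Let $z\in H_n(U,U\but A;G)$.
Points of $L$ are Z-sets, so $H_n(U,U\but\{a\};G)=0$ for each $a\in A$.
As singular chains have compact supports, $z$ dies in $H_n(U,U\but A';G)$ for some clopen neighborhood $A'$
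of $a$ in $A$.
Fix a chain representing $z$.
Then $A$ can be partitioned into clopen sets $A_0,\dots,A_m$, where $A_0$ misses the support of this chain and
each of the others lies in some $A'$.
So $z$ dies in every $H_n(U,U\but A_i;G)$.
By the Mayer--Vietoris sequence, $H_n(U,U\but A;G)$ is the direct sum of these groups.
\end{proof}

\subsection{Taylor's map over $P$}

Taylor \cite{Ta} constructed a continuum $T$ with nonzero reduced complex $K$-theory and a surjection
$g\:T\to I^\infty$ whose point-inverses have trivial shape (see also \cite[Example 1.1]{M-III}).
Let $\bar g=\id\x g\:S^1\x T\to L$, let $\tilde P=\bar g^{-1}(P)$, and let $f\:\tilde P\to P$ be
the restriction of $\bar g$.
Thus $f$ is a cell-like perfect map between Polish spaces.
For a metrizable $X$ we write $K^n(X)$ for the group of homotopy classes of maps from $X$ to the $n$th space of
the complex $K$-theory spectrum, which we take to be an ANR.

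\begin{proposition}\label{K}
The map $f^*\:K^n(P)\to K^n(\tilde P)$ is not surjective for some $n$.
\end{proposition}

We need a standard fact about subsets that are not closed.

\begin{lemma}\label{neighborhood}
Let $X$ be any subset of a metrizable space $M$, and let $B$ be an ANR.

(a) Every map $X\to B$ is homotopic to one that extends over an open neighborhood of $X$.

(b) Two maps $M\to B$ that are homotopic on $X$ are homotopic on an open neighborhood of $X$.
\end{lemma}

\begin{proof}
The set $X\x\{0\}$ is closed in $M'=X\x\{0\}\cup M\x(0,1]$.
Given its neighborhood $N$ in $M'$, a partition of unity yields an open $U\supset X$ in $M$ and a map
$\varepsilon\:U\to(0,1]$ such that $M'\cap\big(\{x\}\x[0,\varepsilon(x)]\big)\subset N$ for all $x\in U$.
For (a), extend the given map over some $N$ and restrict it to the graph of $\varepsilon$.
For (b), the two maps and the homotopy define a map on the closed subset $X\x\{0\}\x I\cup M'\x\partial I$
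of $M'\x I$. Extend it over some $N\x I$ and again restrict to the graph of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{K}]
Let $u\:T\to B$ represent a nonzero reduced class in $K^n(T)$, and let $\bar u$ be its composition with
the projection $S^1\x T\to T$.
Suppose that $\bar u|_{\tilde P}$ is homotopic to $vf$ for some $v\:P\to B$.
By Lemma \ref{neighborhood}(a) we may assume that $v$ is defined on an open neighborhood of $P$ in $L$.
By Lemma \ref{neighborhood}(b), $\bar u$ and $v\bar g$ are then homotopic on a neighborhood of $\tilde P$.
Since $\bar g$ is closed, this neighborhood contains $\bar g^{-1}(U)$ for some open $U\supset P$.
But $U$ contains a fiber $\{t\}\x I^\infty$.
Restricting to $\{t\}\x T$, we see that $u$ factors through $I^\infty$ up to homotopy, which is a contradiction.
\end{proof}

\section{Exotic theories}\label{exotic}

\subsection{Sheaves}

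In this section spaces are metrizable, and a {\it perfect} map is a closed map with compact, possibly empty,
point-inverses.
Let $\Sh(X)$ be the stable presentable $\infty$-category of sheaves of spectra on $X$, without hypercompletion.
For a spectrum $E$ let $E_X$ be the constant sheaf.
We use the following facts.
\begin{enumerate}
\item[(S1)] A sheaf is zero if its restrictions to a closed set and to the complement of this set are zero
\cite[\S7.3.2]{HTT}, \cite[\S A.8]{HA}.
\item[(S2)] If $f\:Y\to X$ is perfect, then $f_*$ preserves colimits, and
$(f_*\cF)|_A\simeq f_*\big(\cF|_{f^{-1}(A)}\big)$ for every closed $A\subset X$
\cite[7.3.1.16, 7.3.1.5 and \S7.3.2]{HTT}.
\item[(S3)] $\pi_{-n}\Gamma(X;E_X)$ is naturally the group of homotopy classes of maps
$X\to\Omega^\infty\Sigma^nE$ \cite[7.1.0.1]{HTT}.
\end{enumerate}
In \cite{HTT} these are stated for sheaves of spaces. They carry over to spectra levelwise, since
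direct and inverse images are left exact.

For a closed pair $(X,A)$, with inclusion $i\:A\to X$, we define $E_{X,A}$ by the fiber sequence
\[E_{X,A}\to E_X\to i_*E_A.\tag{$**$}\]
Thus $E_{X,A}$ is zero on $A$ and constant on $X\but A$.
A map of pairs $f\:(Y,B)\to(X,A)$ induces a map from $(**)$ to the direct image of the corresponding
sequence for $(Y,B)$.

\begin{lemma}\label{axioms}
(a) The map $E_{X,A}\to f_*E_{Y,B}$ is an equivalence if $f$ is the projection $(X,A)\x I\to(X,A)$, or if
$f$ is perfect and restricts to a homeomorphism $Y\but B\to X\but A$.

(b) Map excision for perfect maps implies map excision for all closed maps.
\end{lemma}

\begin{proof}[Proof. (a)]
For the projection, apply (S3) to the open subsets of $X$ and of $A$.
In the second case the map is clearly an equivalence over $X\but A$.
Over $A$ both sheaves are zero, by (S2) and since $f^{-1}(A)=B$. Now use (S1).
\end{proof}

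\begin{proof}[(b)]
Let $f\:(Y,B)\to(X,A)$ be as in the axiom and let $Y'=\Cl(Y\but B)$.
For $a\in A$ the set $Y'\cap f^{-1}(a)$ lies in the boundary of $f^{-1}(a)$, which is compact by
Va\u\i n\v ste\u\i n's lemma \cite[4.4.16]{En}.
So map excision for perfect maps applies both to $(Y',Y'\cap B)\to(Y,B)$ and to its composition with $f$.
\end{proof}

\subsection{Exotic homology}\label{exotic-homology}

Let $\cD$ be the derived $\infty$-category of abelian groups and let $\bS$ be the sphere spectrum.
Let $\Cosh(X)$ be the presentable $\infty$-category of colimit-preserving functors $C\:\Sh(X)\to\cD$.
For an open $U\subset X$ we write $C(U)$ for the value of $C$ at $\bS_{X,X\but U}$.
This identifies $\Cosh(X)$ with the category of $\cD$-valued cosheaves, a full subcategory of the functors on
the poset of open sets.
A map $f\:Y\to X$ induces $f_+\:\Cosh(Y)\to\Cosh(X)$, where $f_+C=C\circ f^*$; thus $(f_+C)(U)=C(f^{-1}U)$.

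For $\cF\in\Sh(X)$ the functor $C\mapsto\Map(C(\cF),G)$ takes colimits to limits.
So it is represented by a cosheaf $\bD\cF$ \cite[5.5.2.2]{HTT}:
\[\Map(C,\bD\cF)\simeq\Map\big(C(\cF),G\big).\]
The contravariant functor $\bD$ is exact and commutes with restriction to clopen subsets. We define
\[h_n(X,A)=H_n\big((\bD\bS_{X,A})(X)\big).\]

\begin{proposition}\label{h-Milnor}
$h_*$ is an ordinary Milnor theory with coefficients $G$.
\end{proposition}

\begin{proof}
Given $f\:Y\to X$ and $\cF\in\Sh(Y)$, the composition $(\bD\cF)(f^*f_*\cF)\to(\bD\cF)(\cF)\to G$ determines
a natural map $f_+\bD\cF\to\bD f_*\cF$. These maps are compatible with composition of maps of spaces.
If $f$ is perfect, this map is an equivalence.
Indeed, by (S2) the functor $C\mapsto C\circ f_*$ takes $\Cosh(X)$ to $\Cosh(Y)$, and it is left adjoint to $f_+$
because $f^*$ is left adjoint to $f_*$. Hence
\[\Map(C,f_+\bD\cF)\simeq\Map(C\circ f_*,\bD\cF)\simeq\Map\big(C(f_*\cF),G\big)\simeq\Map(C,\bD f_*\cF).\]

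A map of pairs $f\:(Y,B)\to(X,A)$ induces $f_+\bD\bS_{Y,B}\to\bD f_*\bS_{Y,B}\to\bD\bS_{X,A}$.
Evaluating at $X$, we make $h_*$ into a functor.
Applying $\bD$ to $(**)$ and using $\bD i_*\simeq i_+\bD$, we obtain the natural exact sequence of a pair.
The homotopy axiom and map excision follow from Lemma \ref{axioms}.
Additivity holds since cosheaves take disjoint unions to direct sums.
For a point we have $\Cosh(pt)=\cD$ and $\bD\bS=G$.

Finally, let $W$ be the null-sequence of the $X_i$ and let $C=\bD\bS_{W,\infty}$.
For $M\in\cD$ consider the skyscraper cosheaf $M_\infty$, whose value at a sheaf $\cF$ is the tensor product of
$M$ and the stalk of $\cF$ at $\infty$.
The stalk of $\bS_{W,\infty}$ is zero, so $\Map(M_\infty,C)$ is contractible.
On the other hand, $M_\infty(U)$ is $M$ if $\infty\in U$ and is $0$ otherwise, and therefore
$\Map(M_\infty,C)\simeq\Map\big(M,\lim C(W_m)\big)$.
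Hence $\lim C(W_m)=0$ in $\cD$.
Passing to the limit in the split fiber sequences $C(W_m)\to C(W)\to\prod_{i<m}C(X_i)$, we get
$C(W)\simeq\prod C(X_i)$. This is the cluster axiom.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(a)]
Let $\Sigma\subset L$ be as in \S\ref{set}, and write $\omega=\bD\bS_\Sigma$.
For an open $V\subset\Sigma$ let $\hat V=L\but\Cl_L(\Sigma\but V)$.
This is the largest open subset of $L$ that meets $\Sigma$ in $V$.
The operation $V\mapsto\hat V$ preserves finite intersections and the empty set.
Let $C(V)$ be the singular chain complex of $\hat V$ with coefficients $G$.

We claim that $C$ is a cosheaf on $\Sigma$. Let $V=\bigcup V_\alpha$.
Singular chains form a cosheaf on $L$ \cite[A.3.1]{HA}, so the homotopy colimit of $C$ over the \v Cech nerve
of this cover is the chain complex of $\bigcup\hat V_\alpha$.
The complement of $\bigcup\hat V_\alpha$ in $\hat V$ is closed in $\hat V$ and lies in $P$.
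So by Lemma \ref{negligible} that chain complex is equivalent to $C(V)$, as claimed.

We have $\hat\Sigma=L$, and the augmentation $C(\Sigma)\to G$ determines a map of cosheaves $C\to\omega$.
Pick a nonzero $\gamma\in G$, and let $c\in h_1(\Sigma)=H_1(\omega(\Sigma))$ be the image of
$[S^1]\otimes\gamma\in H_1(L;G)$.

Suppose that $c$ comes from a compact $K\subset\Sigma$.
Then $K$ misses some fiber $\pi^{-1}(t)$.
Let $V=\Sigma\but\pi^{-1}(t)$ and $V'=\Sigma\but\pi^{-1}(t')$, where $t'\ne t$.
Then $V\cap V'=V_+\sqcup V_-$, where $V_\pm$ lie over the two arcs of $S^1\but\{t,t'\}$.
A cosheaf pushed forward from $K$ has the same value on $V$ as on $\Sigma$, so $c$ comes from $H_1(\omega(V))$.
Hence its Mayer--Vietoris boundary $\partial c\in H_0(\omega(V_+))\oplus H_0(\omega(V_-))$ is zero.

We can also compute $\partial c$ in $C$.
The sets $\hat V$, $\hat V'$ and $\hat V_\pm$ are the full preimages of the corresponding arcs.
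So the boundary of $[S^1]\otimes\gamma$ has augmentation $\pm\gamma$ in $H_0(C(V_+))$.
But the augmentation factors as $C(V_+)\to\omega(V_+)\to\omega(\Sigma)\to G$.
Thus $\partial c\ne0$, which is a contradiction.
\end{proof}

The cosheaf $\bD\bS_X$ is the constant cosheaf, in the sense that it is the value at $G$ of the right adjoint
to $C\mapsto C(X)$.
So Theorem \ref{mainA} and Proposition \ref{h-Milnor} yield a counterpart to the description of \v Cech
cohomology by the constant sheaf.

\begin{corollary}
Steenrod--Sitnikov homology coincides with homology with coefficients in the constant cosheaf for all Polish
spaces and all finite-dimensional separable metrizable spaces, but not for all $\sigma$-compact spaces.
\end{corollary}

\subsection{Exotic cohomology}

Let us call a sheaf on $X$ {\it null} if its restriction to every compact subset is zero.
Null sheaves form the kernel of a colimit-preserving functor $\Sh(X)\to\prod_K\Sh(K)$, so they form a stable
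presentable subcategory closed under colimits.
Its inclusion therefore has an exact right adjoint $N_X$ \cite[5.5.2.9]{HTT}.
Thus $N_X\cF\to\cF$ is the universal map from a null sheaf to $\cF$.
Clearly $N$ commutes with restriction to clopen subsets.
Let $E$ be the complex $K$-theory spectrum. We define
\[k^n(X,A)=\pi_{-n}\Gamma(X;N_XE_{X,A}).\]

\begin{proposition}\label{k-Milnor}
$k^*$ is a $2$-periodic Milnor theory, and $k^*(pt)=0$.
\end{proposition}

\begin{proof}
For every map $f\:Y\to X$ the functor $f^*$ preserves null sheaves, since images of compact sets are compact.
So for $\cF\in\Sh(Y)$ the map $f^*N_Xf_*\cF\to\cF$ lifts uniquely to $N_Y\cF$.
This gives a natural map $N_Xf_*\cF\to f_*N_Y\cF$, and by uniqueness these maps are compatible with composition.
If $f$ is perfect, this map is an equivalence.
Indeed, preimages of compact sets are then compact, so $f_*N_Y\cF$ is null by (S2). And for every null $\cG$ on $X$,
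\[\Map(\cG,f_*N_Y\cF)\simeq\Map(f^*\cG,N_Y\cF)\simeq\Map(f^*\cG,\cF)\simeq\Map(\cG,f_*\cF).\]

A map of pairs $f\:(Y,B)\to(X,A)$ induces $N_XE_{X,A}\to N_Xf_*E_{Y,B}\to f_*N_YE_{Y,B}$.
Taking global sections, we make $k^*$ into a functor.
Applying $N_X$ to $(**)$ and using $N_Xi_*\simeq i_*N_A$, we obtain the natural exact sequence of a pair.
The homotopy axiom and map excision follow from Lemma \ref{axioms}.
Additivity holds since sheaves take disjoint unions to products.
Periodicity comes from $\Sigma^2E\simeq E$, and $k^*(pt)=0$ since a null sheaf on a point is zero.

Finally, let $W$ be the null-sequence of the $X_i$ and let $\cF=N_WE_{W,\infty}$.
For each $m$ we have $\Gamma(W;\cF)\simeq\bigoplus_{i<m}\Gamma(X_i;\cF)\oplus\Gamma(W_m;\cF)$.
The direct limit of the $\Gamma(W_m;\cF)$ is the stalk of $\cF$ at $\infty$, which is zero since $\cF$ is null.
Hence $\Gamma(W;\cF)\simeq\bigoplus\Gamma(X_i;\cF)$. This is the cluster axiom.
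\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(b)]
By Proposition \ref{k-Milnor}, $h^*=H^*(-;G)\oplus k^*$ is an ordinary Milnor theory with coefficients $G$.
Since $k^*$ is periodic, it suffices to show that it is nonzero on one of the Polish spaces $P$ and $\tilde P$
of \S\ref{set}.

Let $\Psi$ be the fiber of $E_P\to f_*E_{\tilde P}$, where $f\:\tilde P\to P$ is the restriction of Taylor's map.
The point-inverses of $f$ have trivial shape, so by (S2) and (S3) all stalks of $\Psi$ are zero.
Let $K\subset P$ be compact, and hence zero-dimensional.
An element of $\pi_*\Gamma(V;\Psi|_K)$, where $V$ is open in $K$, vanishes near every point.
So it vanishes on all members of some clopen partition of $V$, and therefore is zero.
Thus $\Psi$ is null, that is, $N_P\Psi\simeq\Psi$.

Since $f$ is perfect, applying $N_P$ gives a fiber sequence $\Psi\to N_PE_P\to f_*N_{\tilde P}E_{\tilde P}$.
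If both $k^*(P)$ and $k^*(\tilde P)$ were zero, we would get $\Gamma(P;\Psi)=0$.
Then by (S3) the map $f^*\:K^*(P)\to K^*(\tilde P)$ would be an isomorphism, contrary to Proposition \ref{K}.
\end{proof}

\begin{remark}
Some nonvanishing in negative dimensions is to be expected of an exotic cohomology theory, in view of Bacon's
theorem \cite{Bac}, whose local condition is the case of Lemma \ref{shrinking} where $K=D$ is a point.
The exotic homology class of Theorem \ref{mainB}(a) has dimension $1$.
We do not know whether the theory $h_*$ of \S\ref{exotic-homology} vanishes in negative dimensions.
\end{remark}

\end{document}
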